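\documentclass[11pt,reqno]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assu}[thm]{Assumption}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ts}{\tilde{s}}

\begin{document}

\title{A short proof of delocalization for random block band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15B52, 60B20, 82B44}
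\keywords{Random band matrix, local semicircle law, delocalization, approximate eigenvectors, first moment method}

\begin{abstract}
Let $H$ be an $N\times N$ Hermitian random band matrix made of blocks of size $M$, with entries that match Gaussians in four moments. Using supersymmetry, Bao and Erd\H{o}s proved the local semicircle law down to the scale $\eta\gg N^{-1}$, and hence complete delocalization, for energies $|E|<\sqrt2$ and, in one dimension, for $M\gg N^{6/7}$. We give a short elementary proof of their theorem. It covers the whole bulk and needs only $M\gg N^{4/5}$, whatever the underlying graph. A first moment computation at a single mesoscopic scale shows that no approximate eigenvector concentrates on a block. After this, the usual proof for Wigner matrices applies.
\end{abstract}

\maketitle

\section{Introduction}

A quantum particle hopping between $N$ sites of a disordered medium is modelled by a random Hermitian matrix $H=(h_{ab})$, and the geometry of the medium enters through the variances $\sigma_{ab}^2=\EE|h_{ab}|^2$. In Wigner's ensemble \cite{W} all pairs of sites are coupled equally and the eigenvectors are extended. In Anderson's model \cite{A} only neighbors are coupled, and the eigenvectors may be localized. Band matrices, in which each site is coupled to about $M$ others, connect these two situations. In one dimension, Fyodorov and Mirlin \cite{FM} predicted that the bulk eigenvectors become extended when $M$ exceeds $N^{1/2}$.

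To prove delocalization it suffices to bound the Green's function $G(z)=(H-z)^{-1}$ when $\eta=\Im z$ is only slightly larger than $N^{-1}$. The self-consistent equation for $G$ works for $\eta\gg M^{-1}$, see \cite{EYY,EKYYa}. It stops there because its error term involves the mass of a column of $G$ on about $M$ sites, and the only evident bound for this is the mass on all $N$ sites. Bao and Erd\H{o}s \cite{BE} reached the scale $\eta\gg N^{-1}$ for block band matrices, with $M\gg N^{6/7}$ in one dimension. They wrote $\EE|G_{ab}|^{2n}$ as a superintegral and carried out a saddle point analysis in a growing number of commuting and anticommuting variables.

Much more is known today for band matrices on a torus. In one dimension, the mean field reduction of Bourgade, Yau and Yin \cite{BYY} treats $M\gg N^{3/4}$, and the flow method of Dubova and Yang \cite{DY} treats $M\gg N^{8/11}$. Yau and Yin \cite{YY} obtained the optimal range $M\gg N^{1/2}$ for a Gaussian block model, and Erd\H{o}s and Riabov \cite{ER} obtained it for general profiles and distributions. See \cite{DYYYa,DYYYb} for higher dimensions, \cite{FYY} for power law profiles and \cite{GR} for the critical window. These proofs are long. In particular, \cite{YY,ER} follow a hierarchy of products of resolvents along a stochastic flow, and they need precise information on the deterministic approximations of these products.

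Here we show that the theorem of \cite{BE} can be proved without either kind of machinery. Besides the Schur complement argument for Wigner matrices, we use one ordinary Gaussian integral, the concavity of the logarithm and one Taylor expansion. The only estimate quoted from the random matrix literature is the standard large deviation bound \eqref{LDE} for linear and quadratic forms.

\subsection{Matrix model}
Let $N=MW$. Split $\{1,\ldots,N\}$ into consecutive blocks $I_1,\ldots,I_W$ of size $M$, and let $P_j$ be the coordinate projection onto $I_j$. Given a symmetric $W\times W$ matrix $S=(s_{jk})$, put $\tilde S=(\ts_{jk}):=I+S$. The entries of $H=H^*$ are centered and independent up to symmetry, and
\begin{equation}\label{model}
\EE|h_{ab}|^2=\sigma_{ab}^2:=\frac{\ts_{jk}}{M}\quad(a\in I_j,\ b\in I_k),\qquad \EE h_{ab}^2=0\quad(a\neq b).
\end{equation}
We write $H^g=(h^g_{ab})$ for the Gaussian matrix of this form.

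\subsection{Assumptions and main results}

\begin{assu}[On $S$]\label{aS}
The following conditions hold.
\begin{itemize}
\item[(i)] $S$ is a weighted Laplacian: $s_{jk}\geq0$ for $j\neq k$, and $\sum_ks_{jk}=0$.
\item[(ii)] $\ts_{jj}\geq 1/2$ for every $j$.
\item[(iii)] For some constant $c_0>0$, the pairs $\{j,k\}$ with $s_{jk}\geq c_0$ form a connected graph on $\{1,\ldots,W\}$.
\end{itemize}
\end{assu}

Thus $\tilde S$ is doubly stochastic, $\sum_b\sigma_{ab}^2=1$ and $\sigma_{ab}^2\leq M^{-1}$.

\begin{assu}[On $M$]\label{aM}
$M\geq W^{4+\varepsilon_1}$ for some constant $\varepsilon_1>0$.
\end{assu}

We set
\begin{equation}\label{eta0}
\delta:=\frac14-\frac1{4+\varepsilon_1},\qquad \eta_0:=M^{-\frac12+\delta},
\end{equation}
so that
\begin{equation}\label{scales}
W\leq M^{\frac14-\delta},\qquad W^2\eta_0\leq M^{-\delta},\qquad N\leq M^2.
\end{equation}

\begin{assu}[On distribution]\label{aD}
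The joint moments of $\Re h_{ab}$ and $\Im h_{ab}$ of order at most four equal those of $\Re h^g_{ab}$ and $\Im h^g_{ab}$. For every $p\in\mathbb N$ there is a constant $C_p$ such that $\EE|h_{ab}|^p\leq C_p\sigma_{ab}^p$.
\end{assu}

\begin{defi}[Stochastic domination, \cite{EKYYa}]
An event holds with high probability if, for every $D>0$, its probability is at least $1-N^{-D}$ for large $N$. We write $\mathsf X\prec\mathsf Y$, or $\mathsf X=O_\prec(\mathsf Y)$, if for every $\varepsilon>0$ we have $|\mathsf X|\leq N^\varepsilon\mathsf Y$ with high probability. Both notions are understood uniformly in matrix indices and spectral parameters.
\end{defi}

Let $\varrho_{sc}(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$, and let $m(z)=\int(x-z)^{-1}\varrho_{sc}(x)\,\dd x$ be its Stieltjes transform. We always write $z=E+\ii\eta$, and we define
\[
\mathbf D(N,\kappa,\varepsilon_2):=\big\{z:\ |E|\leq2-\kappa,\ N^{-1+\varepsilon_2}\leq\eta\leq M^{-1}N^{\varepsilon_2}\big\}.
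\]

\begin{thm}[Local semicircle law]\label{main}
Let Assumptions \ref{aS}--\ref{aD} hold, and fix $\kappa\in(0,1)$ and $\varepsilon_2\in(0,\delta]$. Uniformly for $z\in\mathbf D(N,\kappa,\varepsilon_2)$,
\[
\max_{a,b}|G_{ab}(z)-\delta_{ab}m(z)|\prec\frac1{\sqrt{N\eta}}.
\]
\end{thm}

\begin{thm}[Complete delocalization]\label{deloc}
Under the same assumptions, the normalized eigenvectors $\mathbf u_i$ of $H$, with eigenvalues $\lambda_i$, satisfy
\[
\max_{i:\,|\lambda_i|\leq2-\kappa}\|\mathbf u_i\|_\infty\prec N^{-\frac12}.
\]
\end{thm}

\begin{rem}
These statements contain the two main theorems of \cite{BE}. That paper also assumes a strict form of (ii), subexponential tails and $|E|\leq\sqrt2-\kappa$. It requires $M\geq W^{4+2\gamma+\varepsilon_1}$, where $CW^\gamma$ bounds the Green's function of $S$ with one vertex removed; in one dimension $\gamma=1$. The extensions to the whole bulk and to $M\gg N^{4/5}$ were anticipated in the remarks of \cite{BE}.
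\end{rem}

\subsection{Outline of the proof strategy and novelties}
The heart of the proof is the following bound on an operator norm. It concerns only the scale $\eta_0$, which lies far above $M^{-1}$.

\begin{thm}\label{gauss}
Let $H=H^g$, and let Assumptions \ref{aS} and \ref{aM} hold. For each $|E|\leq2-\kappa$, with high probability,
\begin{equation}\label{opbound}
\max_j\|P_jG(E+\ii\eta_0)\|^2\leq\frac{2}{W\eta_0^2}.
\end{equation}
\end{thm}

An equivalent form of \eqref{opbound} is
\begin{equation}\label{flat}
\|P_jv\|^2\leq\frac2W\Big(\|v\|^2+\frac{\|(H-E)v\|^2}{\eta_0^2}\Big)\qquad\text{for all }v\in\CC^N\text{ and all }j.
\end{equation}
In words, an approximate eigenvector has mass $O(1/W)$ on each block. Since \eqref{flat} holds for all vectors at once, it applies to the columns of $G(E+\ii\eta)$ for every smaller $\eta$. This supplies the factor $1/W=M/N$ that is missing in the self-consistent equation.

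The argument has three features that keep it short.

\smallskip
\noindent$\bullet$ (A first moment in place of high moments) We study the random approximate eigenvector $v=G(E+\ii\eta_0)\xi$, where $\xi$ is an independent Gaussian vector. Its conditional density is explicit. Averaging this density over $H$ shows that slightly uneven block masses cost a factor $e^{-cM/W}$. On the other hand, if \eqref{opbound} fails, such masses can be produced by shifting $\xi$, at a cost of only $e^{-CN\eta_0}$. We conclude because $N\eta_0\ll M/W$.

\smallskip
\noindent$\bullet$ (No Grassmann variables) The density of $v$ contains the factor $|\det(H-z)|^2$. The supersymmetric method represents this factor exactly by a fermionic integral. We can afford an error $e^{CN\eta_0}$, so a crude upper bound is enough.

\smallskip
\noindent$\bullet$ (Comparison at one scale) We pass to general entries at the scale $\eta_0$, where the entries of $G$ are already known to be bounded. The comparison therefore needs no induction on $\eta$.

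\smallskip
Several ingredients come from earlier work. Treating the Gaussian case first and then matching four moments \cite{TV,EYY} is the plan of \cite{BE}. Lemma \ref{selfcons} is a version of the estimates of \cite{EYY,EKYYb}. The interpolation in Section \ref{s.comp} is that of Knowles and Yin \cite{KY}, and norms are compared through high trace moments in a similar spirit in \cite{BvH}. The closest precursor of \eqref{flat} that we know is the uncertainty principle of Bourgade, Erd\H{o}s, Yau and Yin \cite{BEYY}, a delocalization statement for approximate eigenvectors when $M\sim N$. Backhausz and Szegedy \cite{BS} used entropy to constrain all almost eigenvectors of random regular graphs. Averaged integrals over vectors, reduced to their block masses, appear in the large deviation theory of the top eigenvalue \cite{Hus,DGH}. Finally, \eqref{density} below can be seen as a smoothed Kac--Rice formula, of the kind used for random landscapes in \cite{Fy}. To our knowledge, the use of such a computation to prove \eqref{flat}, and through it the local law, is new.

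\subsection{Notation and organization}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\langle w,v\rangle=w^*v$, and $\mathbf e_a$ for the standard basis vectors. The letters $a,b,\alpha,\beta$ label sites, and $j,k$ label blocks. The positive constants $c,C$ may depend on $\kappa$ and on the constants in the assumptions, and $N$ is always large. We use the elementary facts
\begin{equation}\label{mfacts}
m+\frac1m=-z,\qquad |m|\leq\min\{1,\eta^{-1}\},\qquad \Im m\geq c\quad\text{if }|E|\leq2-\kappa,\ \eta\leq1,
\end{equation}
and the Ward identity
\begin{equation}\label{ward}
\|G\mathbf e_a\|^2=\|G^*\mathbf e_a\|^2=\eta^{-1}\Im G_{aa}.
\end{equation}

Section \ref{s.main} derives the main results from Theorem \ref{gauss}. Section \ref{s.rep} sets up the integral, Section \ref{s.exp} estimates it, and Section \ref{s.gauss} completes the proof of Theorem \ref{gauss}. Section \ref{s.comments} discusses the limits of the method.

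\section{Proofs of Theorem \ref{main} and Theorem \ref{deloc}}\label{s.main}

Assumptions \ref{aS}--\ref{aD} are in force in this section. We need two lemmas. The first extends Theorem \ref{gauss} to general entries.

\begin{lem}\label{general}
Uniformly for $|E|\leq2-\kappa$, we have $\max_j\|P_jG(E+\ii\eta_0)\|^2\prec(W\eta_0^2)^{-1}$.
\end{lem}

The second is the usual self-consistent estimate. On $\mathbf D_0:=\{z:|E|\leq2-\kappa,\ N^{-1}\leq\eta\leq N\}$, define
\[
\Lambda(z):=\max_{a,b}\Big|\frac{G_{ab}(z)}{m(z)}-\delta_{ab}\Big|,\qquad T(z):=\frac1M\max_{j,b}\|P_jG(z)\mathbf e_b\|^2.
\]

\begin{lem}\label{selfcons}
Fix $\tau>0$. With high probability, simultaneously for all $z\in\mathbf D_0$,
\[
\Lambda(z)\leq N^{-\tau}\quad\Longrightarrow\quad\Lambda(z)\leq N^\tau\sqrt{T(z)}.
\]
\end{lem}

Its proof relies on no other result of this paper and is given at the end of Section \ref{s.law}. We apply it through the following continuity principle, valid on the event of the lemma.

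\begin{itemize}
\item[(C)] \emph{Consider a vertical segment in $\mathbf D_0$. Suppose that $\Lambda\leq N^{-\tau}$ at its top, and that $T\leq N^{-5\tau}$ at each of its points where $\Lambda\leq N^{-\tau}$. Then $\Lambda\leq\min\{N^{-\tau},N^\tau\sqrt T\}$ on the whole segment.}
\end{itemize}
Indeed, the continuous function $\Lambda$ takes no value in $(N^{-3\tau/2},N^{-\tau}]$ on the segment. As a first application we recover the known law above the scale $M^{-1}$ \cite{EYY,EKYYa}.

\begin{cor}\label{meso}
We have $\sup\{\sqrt{M\eta}\,\Lambda(z):z\in\mathbf D_0,\ \eta\geq\eta_0^2\}\prec1$. In particular, $\Lambda(E+\ii\eta_0)\leq M^{-1/4}$ with high probability.
\end{cor}

\begin{proof}
Since $\|H\|^2\leq\Tr H^2\prec N$, the Neumann series gives $\sup_E\Lambda(E+\ii N)\prec N^{-1/2}$. If $\Lambda\leq1$ and $\eta\geq\eta_0^2$, then \eqref{ward} gives $T\leq2/(M\eta)\leq2N^{-\delta}$. Now apply (C) with any $\tau<\delta/5$.
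\end{proof}

\subsection{Green's function comparison: Proof of Lemma \ref{general}}\label{s.comp}
Fix $E$, $j$ and $n\in\mathbb N$. In this subsection $\eta=\eta_0$ and $P=P_j$. For a Hermitian matrix $H$ with Green's function $G=G(z)$, set
\[
X:=W\eta^2PGG^*P=\frac{W\eta}{2\ii}P(G-G^*)P,\qquad Y:=I+X,\qquad F(H):=\Tr Y^n.
\]
Then $0\leq X\leq W$ and $\|X\|=W\eta^2\|PG\|^2$. It suffices to prove
\begin{equation}\label{goalF}
\EE F(H)\leq C_nN,
\end{equation}
since Markov's inequality then gives $\PP(\|X\|>N^\varepsilon)\leq C_nN^{1-n\varepsilon}$, and $n$ is arbitrary. For $H^g$, the bound \eqref{goalF} follows from Theorem \ref{gauss} and $X\leq W$.

We first estimate the effect of changing one entry. Put
\[
q_a:=\eta\|Y^{\frac{n-1}2}PG\mathbf e_a\|^2+\eta\|Y^{\frac{n-1}2}PG^*\mathbf e_a\|^2.
\]
As $GG^*=G^*G$, we have
\begin{equation}\label{sumq}
\sum_aq_a=\frac{2}{W\eta}\Tr Y^{n-1}X\leq\frac{2F(H)}{W\eta}.
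\end{equation}
Let $\Delta_{ab}(\zeta)$ be the matrix with $\zeta$ at position $(a,b)$, with $\bar\zeta$ at position $(b,a)$, and with zeros elsewhere. If $a=b$, then $\zeta$ is real.

\begin{lem}\label{taylor}
Let $H$ be deterministic, with $\max_{\alpha,\beta}|G_{\alpha\beta}|\leq2$, and let $|\zeta|\leq(16W)^{-1}$. Then $f(s):=F(H+s\Delta_{ab}(\zeta))$ satisfies
\[
\Big|f(1)-\sum_{\ell=0}^4\frac{f^{(\ell)}(0)}{\ell!}\Big|\leq C_n(W|\zeta|)^5(q_a+q_b).
\]
\end{lem}

\begin{proof}
We may assume $\zeta\neq0$. Write $\Delta_{ab}(\zeta)=VZV^*$, where $V=(\mathbf e_a,\mathbf e_b)$ (or $V=\mathbf e_a$ if $a=b$) and $\|Z\|=|\zeta|$. Let $s$ be complex with $|s|\leq R:=(8W|\zeta|)^{-1}$. Since $\|V^*GV\|\leq4$, the resolvent identity gives
\[
(H+sVZV^*-z)^{-1}=G-GV\big[sZ(I+sV^*GVZ)^{-1}\big]V^*G,
\]
and the matrix in square brackets has norm at most $1/(4W)$. The same holds with $\bar z$ and $G^*$ in place of $z$ and $G$. By the second formula for $X$, the function $f$ thus extends holomorphically to the disc $|s|\leq R$, where
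\[
f(s)=\Tr\big(Y+UK(s)U^*\big)^n,\qquad U:=\sqrt\eta\,(PGV,\,PG^*V),\qquad\|K(s)\|\leq1.
\]
Expanding the power, we write $f(s)-f(0)$ as a sum of $2^n-1$ terms
\[
\Tr\prod_{i=1}^\ell\big(K(s)\,U^*Y^{n_i}U\big),\qquad\ell\geq1,\quad n_1+\cdots+n_\ell=n-\ell.
\]
By the spectral theorem, $\Tr U^*Y^pU=\int y^p\,\dd\nu(y)$ for all $p\geq0$, where $\nu$ is a positive measure on $[1,\infty)$. Its mass is $\Tr U^*U\leq8$, by \eqref{ward}. The matrices $U^*Y^{n_i}U$ are positive semidefinite, so H\"older's inequality bounds each term by
\[
\prod_{i=1}^\ell\int y^{n_i}\dd\nu\leq8^{\ell-1}\int y^{n-\ell}\dd\nu\leq8^n\Tr U^*Y^{n-1}U\leq8^n(q_a+q_b).
\]
Since $R\geq2$, the claim follows from Cauchy's estimate for the Taylor coefficients of $f-f(0)$.
\end{proof}

For $t\in[0,1]$, let $H^t$ be the Hermitian matrix with independent entries (up to symmetry) having the laws $t\,{\rm Law}(h_{ab})+(1-t)\,{\rm Law}(h^g_{ab})$. It satisfies our assumptions uniformly in $t$. Take $H$, $H^g$ and $H^t$ independent. Differentiating the product measure, we get
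\[
\frac{\dd}{\dd t}\EE F(H^t)=\sum_{a\leq b}\EE\Big[F\big(H^t+\Delta_{ab}(h_{ab}-h^t_{ab})\big)-F\big(H^t+\Delta_{ab}(h^g_{ab}-h^t_{ab})\big)\Big].
\]
Expand both terms around $H^t$ to fourth order. Given $H^t$, the two increments $\zeta$ have the same moments up to order four, so the Taylor polynomials cancel in expectation.

With high probability, the entries of the Green's function of $H^t$ are bounded by $2$ (Corollary \ref{meso}), and both increments satisfy $|\zeta|\leq M^{\delta/2}\sigma_{ab}\leq(16W)^{-1}$. On this event Lemma \ref{taylor} bounds the remainders. Off this event they are at most $N^{C_n}(1+|\zeta|)^4$, because $\|G\|\leq N$, so by the Cauchy--Schwarz inequality they contribute at most $1$ in total. Using $\sum_b\sigma_{ab}^5\leq M^{-3/2}$, \eqref{sumq} and \eqref{scales}, we obtain
\[
\frac{\dd}{\dd t}\EE F(H^t)\leq C_n\frac{M^{5\delta/2}W^4}{M^{3/2}\eta_0}\,\EE F(H^t)+1\leq C_nM^{-5\delta/2}\,\EE F(H^t)+1.
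\]
Gronwall's inequality carries \eqref{goalF} from $t=0$ to $t=1$. This proves Lemma \ref{general}. \qed

\subsection{Proof of Theorem \ref{main}}\label{s.law}
Fix $E$ and $0<\tau<\varepsilon_2/6$, and let $z_0=E+\ii\eta_0$. We work on the segment $N^{-1+\varepsilon_2}\leq\eta\leq\eta_0^2$. It covers the required range, since $M^{-1}N^{\varepsilon_2}\leq M^{-1+2\delta}=\eta_0^2$.

By Lemma \ref{general} and \eqref{ward}, with high probability we have, for all $j$, $b$ and $\eta$,
\[
\|P_jG(z)\mathbf e_b\|^2\leq\|P_jG(z_0)\|^2\,\|(H-z_0)G(z)\mathbf e_b\|^2\leq\frac{N^\tau}{W\eta_0^2}\Big(1+\eta_0^2\,\frac{\Im G_{bb}(z)}{\eta}\Big).
\]
Here we used $\|(H-z_0)v\|^2=\|(H-E)v\|^2+\eta_0^2\|v\|^2$ and $\|(H-E)G(z)\|\leq1$. Therefore, at each point of the segment where $\Lambda\leq1$,
\[
T(z)\leq\frac{3N^\tau}{N\eta}\leq N^{-5\tau}.
\]
At the top of the segment, Corollary \ref{meso} gives $\Lambda\prec M^{-\delta}\leq N^{-\delta/2}$. Hence (C) applies, and with high probability $\Lambda\leq2N^{3\tau/2}(N\eta)^{-1/2}$ on the whole segment. As $|m|\leq1$ and $\tau$ is arbitrarily small, the theorem follows. \qed

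\begin{proof}[Proof of Lemma \ref{selfcons}]
We use the following large deviation bounds, see \cite[Theorem C.1]{EKYYa}. Let $x_\alpha$ be independent and centered, with $\EE|x_\alpha|^2=\sigma_\alpha^2$ and $\EE|x_\alpha|^p\leq C_p\sigma_\alpha^p$ for all $p$. If the coefficients $A_\alpha$, $A_{\alpha\beta}$ are independent of these variables, then
\begin{equation}\label{LDE}
\begin{aligned}
\sum_\alpha A_\alpha x_\alpha&\prec\Big(\sum_\alpha\sigma_\alpha^2|A_\alpha|^2\Big)^{\frac12},\\
\sum_{\alpha,\beta}x_\alpha A_{\alpha\beta}\bar x_\beta-\sum_\alpha\sigma_\alpha^2A_{\alpha\alpha}&\prec\Big(\sum_{\alpha,\beta}\sigma_\alpha^2\sigma_\beta^2|A_{\alpha\beta}|^2\Big)^{\frac12}.
\end{aligned}
\end{equation}

Fix $z\in\mathbf D_0$ and put $\mathcal E:=\sqrt T+\Lambda^2$. All estimates below are meant on the event $\Lambda\leq1/2$. There $|m|/2\leq|G_{aa}|\leq2|m|$, and in particular
\begin{equation}\label{Tlower}
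|m|M^{-1/2}\leq2\sqrt T.
\end{equation}
Let $G^{(a)}$ be the Green's function of $H$ with row and column $a$ removed. For $\alpha,\beta\neq a$,
\[
G^{(a)}_{\alpha\beta}=G_{\alpha\beta}-\frac{G_{\alpha a}G_{a\beta}}{G_{aa}}=G_{\alpha\beta}+O(\Lambda^2),\qquad\text{hence}\qquad\sum_{\alpha\neq a}\sigma_{a\alpha}^2|G^{(a)}_{\alpha\beta}|^2\leq C\mathcal E^2.
\]
The Schur complement formulas and \eqref{LDE} now give, for $b\neq a$,
\begin{align}
G_{ab}&=-G_{aa}\sum_{\alpha\neq a}h_{a\alpha}G^{(a)}_{\alpha b}=O_\prec(|m|\mathcal E),\label{offdiag}\\
\frac1{G_{aa}}&=h_{aa}-z-\sum_{\alpha,\beta\neq a}h_{a\alpha}G^{(a)}_{\alpha\beta}h_{\beta a}=-z-\sum_\alpha\sigma_{a\alpha}^2G_{\alpha\alpha}+O_\prec(M^{-\frac12}+\mathcal E).\label{diag}
\end{align}
Let $g_a:=G_{aa}/m-1$, and let $[g]_k$ be the average of $g_a$ over $I_k$. Multiply \eqref{diag} by $m$, and use $m/G_{aa}=1-g_a+O(\Lambda^2)$, \eqref{mfacts} and \eqref{Tlower}. The result is
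\begin{equation}\label{linear}
g_a-m^2\sum_k\ts_{jk}[g]_k=O_\prec(\mathcal E),\qquad a\in I_j.
\end{equation}
The real part of the equation in \eqref{mfacts} reads $(1+|m|^{-2})\Re m=-E$. Thus $|\Re m|\leq|E|/2$ and $1-\Re(m^2)\geq\kappa/2$. Choose $j$ with $|[g]_j|$ maximal and average \eqref{linear} over $I_j$. The modulus of the averaged left side is at least
\[
\big(|1-m^2\ts_{jj}|-(1-\ts_{jj})\big)|[g]_j|\geq\ts_{jj}\big(1-\Re(m^2)\big)|[g]_j|\geq\frac\kappa4|[g]_j|.
\]
So $\max_k|[g]_k|\prec\mathcal E$, and then $g_a\prec\mathcal E$ by \eqref{linear}. Together with \eqref{offdiag}, this shows
\[
\mathbf 1(\Lambda\leq1/2)\,\Lambda\prec\sqrt T+\Lambda^2.
\]

The functions $\Lambda$ and $\sqrt T$ are $CN^5$-Lipschitz on $\mathbf D_0$, and $\sqrt T\geq N^{-2}$ when $\Lambda\leq1/2$, by \eqref{Tlower}. A union bound over an $N^{-10}$-net therefore shows that, with high probability, $\Lambda\leq N^{\tau/2}(\sqrt T+\Lambda^2)$ at every $z\in\mathbf D_0$ where $\Lambda\leq1/4$. If $\Lambda\leq N^{-\tau}$, the quadratic term can be absorbed into the left side.
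\end{proof}

\subsection{Proof of Theorem \ref{deloc}}
Let $\eta=N^{-1+\varepsilon_2}$. By Theorem \ref{main}, with high probability $\max_a|G_{aa}(E+\ii\eta)|\leq2$ for all $E$ in an $\eta$-net of $[-2+\kappa,2-\kappa]$ with $O(N)$ points. Given $|\lambda_i|\leq2-\kappa$, choose $E$ in the net with $|\lambda_i-E|\leq\eta$. The spectral decomposition gives
\[
|\mathbf u_i(a)|^2\leq2\eta\Im G_{aa}(E+\ii\eta)\leq4N^{-1+\varepsilon_2},
\]
and $\varepsilon_2$ is arbitrarily small. \qed

\section{Integral representation for a random approximate eigenvector}\label{s.rep}

It remains to prove Theorem \ref{gauss}. From now on $H=H^g$, $|E|\leq2-\kappa$, $\eta=\eta_0$ and $G=G(E+\ii\eta)$. From Section \ref{s.main} we use only Corollary \ref{meso}, which does not depend on Theorem \ref{gauss}.

\subsection{Initial representation}
Let $\xi\in\CC^N$ be independent of $H$, with density $\pi^{-N}e^{-\|\xi\|^2}$. We write $\PP_\xi$ for the probability with $H$ fixed. Define the \emph{profile} $\rho=(\rho_1,\ldots,\rho_W)$ of a vector $v\in\CC^N$, and a reference value $\rho_*$, by
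\[
\rho_j(v):=\frac1M\|P_jv\|^2,\qquad\rho_*:=\frac{\Im m(z)}{\eta}.
\]
By \eqref{mfacts}, $c/\eta\leq\rho_*\leq1/\eta$. Let $\theta\in(0,1/100)$ be a constant, to be fixed in Lemma \ref{exponent}. We consider the vectors whose profile is close to the flat one but not too close:
\[
\cB:=\Big\{v\in\CC^N:\ \max_j|\rho_j-\rho_*|\leq2\theta\rho_*,\quad\max_j\rho_j-\min_j\rho_j\geq\frac{\theta\rho_*}4\Big\}.
\]
The change of variables $\xi=(H-z)v$ and the inequality $\|(H-z)v\|\geq\|(H-E)v\|$ give
\begin{equation}\label{density}
\PP_\xi(G\xi\in\cB)\leq|\det(H-z)|^2\int_{\cB}e^{-\|(H-E)v\|^2}\frac{\dd v}{\pi^N}.
\end{equation}
We bound the determinant with high probability, and the integral in expectation.

\subsection{Crude bound on the determinant}

\begin{lem}\label{det}
With high probability, $|\det(H-z)|^2\leq\exp\{N(E^2/2-1)+3N\eta\}$.
\end{lem}

\begin{proof}
Let $\varphi(y):=\int\log|x-E-\ii y|^2\varrho_{sc}(x)\,\dd x$. The logarithmic potential of the semicircle law is $\varphi(0)=E^2/2-1$, and $\varphi'(y)=2\Im m(E+\ii y)\leq2$. So it suffices to show $L(\eta)\leq N\eta$, where
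\[
L(y):=\log|\det(H-E-\ii y)|^2-N\varphi(y).
\]
Since $\varphi(N)\geq\log N^2$, we have $L(N)\leq N^{-2}\Tr(H-E)^2\leq1$ with high probability. By Corollary \ref{meso} and \eqref{mfacts}, with high probability,
\[
|L'(y)|=2\big|\Im(\Tr G-Nm)(E+\ii y)\big|\leq NM^{\delta/2}\,\frac{\min\{1,y^{-1}\}}{\sqrt{My}}\qquad\text{for all }y\in[\eta,N].
\]
Integrating, we find $L(\eta)\leq1+4NM^{-1/2+\delta/2}\leq N\eta$.
\end{proof}

\subsection{Averaging over $H$}
For a profile with positive entries, set
\[
d_j:=1+\sum_k\ts_{jk}\rho_k,\qquad r_j:=\frac{\rho_j}{d_j}.
\]

\begin{lem}\label{average}
For every $v\in\cB$,
\[
\EE e^{-\|(H-E)v\|^2}\leq\prod_{j=1}^Wd_j^{-(M-1)}\exp\Big\{-ME^2\frac{r_j}{1+r_j}\Big\}.
\]
\end{lem}

\begin{proof}
We insert $u=(H-E)v$ into the formula $e^{-\|u\|^2}=\pi^{-N}\int_{\CC^N}e^{-\|w\|^2+2\ii\Re\langle w,u\rangle}\dd w$. By \eqref{model}, the variable $2\Re\langle w,Hv\rangle$ is a centered Gaussian with variance $\sum_{a,b}\sigma_{ab}^2|\bar w_av_b+\bar v_aw_b|^2$. Hence
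\[
\EE e^{-\|(H-E)v\|^2}=\int e^{-Q(w)-2\ii E\Re\langle w,v\rangle}\frac{\dd w}{\pi^N},
\]
where
\begin{align*}
Q(w)&:=\|w\|^2+\frac12\sum_{a,b}\sigma_{ab}^2|\bar w_av_b+\bar v_aw_b|^2\\
&\phantom{:}=\sum_jd_j\|P_jw\|^2+\frac1M\Re\sum_{j,k}\ts_{jk}\langle w,P_jv\rangle\langle w,P_kv\rangle.
\end{align*}
Regard $Q$ as a positive definite quadratic form on $\mathbb R^{2N}$. The Gaussian integral equals
\[
(\det Q)^{-\frac12}\exp\Big\{-\sup_w\big(2E\Re\langle w,v\rangle-Q(w)\big)\Big\}.
\]

Let $\mathcal V$ be the complex span of $P_1v,\ldots,P_Wv$. The form $Q$ is the direct sum of its restrictions to $\mathcal V$ and $\mathcal V^\perp$. On $\mathcal V^\perp$ its eigenvalues are the $d_j$, each with real multiplicity $2(M-1)$. On $\mathcal V$ its eigenvalues are at least $1$, because $Q(w)\geq\|w\|^2$. Therefore $(\det Q)^{-1/2}\leq\prod_jd_j^{-(M-1)}$.

To bound the supremum from below, put $p_j:=r_j/(1+r_j)$ and take $w=E\sum_jp_j\rho_j^{-1}P_jv$. Then $\langle w,P_jv\rangle=MEp_j$. Since $\|\tilde S\|\leq1$,
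\[
Q(w)=ME^2\Big(\sum_j\frac{p_j^2}{r_j}+\sum_{j,k}\ts_{jk}p_jp_k\Big)\leq ME^2\sum_jp_j^2\Big(\frac1{r_j}+1\Big)=ME^2\sum_jp_j.
\]
As $2E\Re\langle w,v\rangle=2ME^2\sum_jp_j$, the supremum is at least $ME^2\sum_jp_j$.
\end{proof}

\subsection{Reduction to the profile}
In polar coordinates on each block, the measure $\pi^{-N}\dd v$ becomes
\[
\prod_j\frac{M^M}{(M-1)!}\,\rho_j^{M-1}\dd\rho_j,\qquad\text{with}\quad\frac{M^M}{(M-1)!}\leq Me^M.
\]
The factors $\rho_j^{M-1}$ and $d_j^{-(M-1)}$ combine to $r_j^{M-1}$. On $\cB$ we have $|d_j/\rho_*-1|\leq3\theta$, because $\rho_*\to\infty$, and hence
\begin{equation}\label{ratios}
\Big|\frac{\rho_k}{d_j}-1\Big|\leq6\theta\qquad\text{for all }j,k.
\end{equation}
In particular $r_j^{M-1}\leq2r_j^M$. The profiles of the vectors in $\cB$ lie in a cube of side $4\theta\rho_*\leq N$. Lemma \ref{average} therefore gives
\begin{equation}\label{reduced}
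\EE\int_{\cB}e^{-\|(H-E)v\|^2}\frac{\dd v}{\pi^N}\leq(2MN)^We^N\sup_{\cB}e^{M\Phi},\qquad\Phi:=\sum_j\Big(\log r_j-\frac{E^2r_j}{1+r_j}\Big).
\end{equation}

\section{The exponent near the flat profile}\label{s.exp}

The next lemma is the only place where the connectivity of the graph is used.

\begin{lem}\label{exponent}
If $\theta=\theta(\kappa)$ is small enough, then $\Phi\leq-WE^2/2-c/W$ on $\cB$.
\end{lem}

\begin{proof}
Let $J:=-\sum_j\log r_j$. Since $\tilde S$ is doubly stochastic,
\[
J=-\sum_{j,k}\ts_{jk}\log\frac{\rho_k}{d_j}.
\]
For $|x-1|\leq1/2$ we have $-\log x\geq1-x+(x-1)^2/5$. Moreover, $\sum_k\ts_{jk}(1-\rho_k/d_j)=1/d_j>0$. With \eqref{ratios}, these facts give
\[
J\geq\frac15\sum_{j,k}\ts_{jk}\Big(\frac{\rho_k}{d_j}-1\Big)^2.
\]
We draw two conclusions. For the first we keep the terms $k=j$ and use $\ts_{jj}\geq1/2$. For the second we write $(\rho_k-\rho_j)/d_j=(\rho_k/d_j-1)-(r_j-1)$. They are
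\begin{equation}\label{twobounds}
\sum_j(r_j-1)^2\leq10J,\qquad\sum_{j,k}\ts_{jk}\frac{(\rho_k-\rho_j)^2}{d_j^2}\leq30J.
\end{equation}
By Assumption \ref{aS} (iii), a block where $\rho$ is maximal is joined to a block where it is minimal by a path of fewer than $W$ distinct edges of weight at least $c_0$. The Cauchy--Schwarz inequality along this path and the second bound in \eqref{twobounds} give $(\theta\rho_*/4)^2\leq CW\rho_*^2J$. Thus
\begin{equation}\label{Jlower}
J\geq c\theta^2/W.
\end{equation}

Next, we have
\[
\frac r{1+r}=\frac12+\frac12\tanh\Big(\frac{\log r}2\Big)=\frac12+\frac{\log r}4+O(|r-1|^3)\qquad\text{for }|r-1|\leq\frac12.
\]
By \eqref{ratios} and \eqref{twobounds}, $\sum_j|r_j-1|^3\leq60\theta J$. Consequently, with an absolute constant $C$,
\[
\Phi\leq-\frac{WE^2}2-\Big(1-\frac{E^2}4-C\theta\Big)J.
\]
Since $1-E^2/4\geq\kappa/2$, we fix $\theta$ with $C\theta\leq\kappa/4$ and conclude by \eqref{Jlower}.
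\end{proof}

\section{Proof of Theorem \ref{gauss}}\label{s.gauss}

We first show that if \eqref{opbound} fails, then $G\xi$ has a fair chance of lying in $\cB$.

\begin{lem}\label{shift}
Let $H$ be a fixed Hermitian matrix for which $\Lambda(z)\leq M^{-1/4}$ and \eqref{opbound} fails. Then
\[
\PP_\xi(G\xi\in\cB)\geq\tfrac14e^{-2N\eta}.
\]
\end{lem}

\begin{proof}
Choose $j$ with $\|P_jG\|$ maximal, and choose $\phi\in\CC^N$ such that
\[
\|P_jG\phi\|^2=\|P_jG\|^2\|\phi\|^2=\theta M\rho_*.
\]
Since \eqref{opbound} fails, $\|\phi\|^2\leq\theta N\rho_*\eta^2/2\leq N\eta$. It follows that $\sum_k\rho_k(G\phi)\leq\|\phi\|^2/(M\eta^2)\leq W\theta\rho_*/2$. Together with the maximality of $j$, this gives
\begin{equation}\label{bump}
\max_k\rho_k(G\phi)=\theta\rho_*,\qquad\min_k\rho_k(G\phi)\leq\theta\rho_*/2.
\end{equation}

Consider $v=G(\xi+\phi)$. We have $M\rho_k(v)=\langle\xi+\phi,A_k(\xi+\phi)\rangle$, where $A_k:=G^*P_kG$ satisfies
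\[
0\leq A_k\leq\eta^{-2},\qquad\Tr A_k=\frac1\eta\sum_{a\in I_k}\Im G_{aa}=(1+o(1))M\rho_*.
\]
The mean and variance of this Gaussian quadratic form give
\begin{align*}
\EE_\xi\,\rho_k(v)&=(1+o(1))\rho_*+\rho_k(G\phi),\\
\Var_\xi\rho_k(v)&=\frac{\Tr A_k^2+2\|A_k\phi\|^2}{M^2}\leq\frac{\Tr A_k+2\langle\phi,A_k\phi\rangle}{M^2\eta^2}\leq\frac{C\rho_*^2}{M\eta}.
\end{align*}
Since $W/(M\eta)\to0$, Chebyshev's inequality and a union bound show that, with $\PP_\xi$-probability at least $1/2$,
\[
|\rho_k(v)-\rho_*-\rho_k(G\phi)|\leq\theta\rho_*/8\qquad\text{for all }k.
\]
By \eqref{bump}, these inequalities imply $v\in\cB$.

Finally, the law of $\xi+\phi$ has density $\exp\{2\Re\langle\phi,\xi\rangle-\|\phi\|^2\}$ with respect to the law of $\xi$, and this density has second moment $e^{2\|\phi\|^2}$. By the Cauchy--Schwarz inequality,
\[
\tfrac14\leq\PP_\xi\big(G(\xi+\phi)\in\cB\big)^2\leq e^{2N\eta}\,\PP_\xi(G\xi\in\cB).\qedhere
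\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
Let $\Omega$ be the event that $\Lambda(z)\leq M^{-1/4}$ and that the bound of Lemma \ref{det} holds. By that lemma and Corollary \ref{meso}, $\Omega$ has high probability. We combine Lemma \ref{shift}, \eqref{density}, \eqref{reduced} and Lemma \ref{exponent}, and obtain
\begin{align*}
\PP\big(\Omega\cap\{\text{\eqref{opbound} fails}\}\big)&\leq4e^{2N\eta}\,\EE\big[\mathbf 1_\Omega\,\PP_\xi(G\xi\in\cB)\big]\\
&\leq4e^{2N\eta}\cdot e^{N(E^2/2-1)+3N\eta}\cdot(2MN)^We^N\cdot e^{-NE^2/2-cM/W}\\
&=4\exp\Big\{5N\eta+W\log(2MN)-\frac{cM}W\Big\}.
\end{align*}
The terms of order $N$ have cancelled. By \eqref{scales}, we have $N\eta\leq M^{-\delta}M/W$ and $W\log(2MN)=o(M/W)$, while $M/W\geq M^{3/4}$. The right side is therefore at most $\exp\{-cM^{3/4}\}$. This proves Theorem \ref{gauss}, and with it Theorems \ref{main} and \ref{deloc}.
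\end{proof}

\section{Further comments}\label{s.comments}

\noindent$\bullet$ (The band width) The scale $\eta_0$ is constrained from both sides. The gain $M/W$ must beat the loss $N\eta_0$, which requires $\eta_0\ll W^{-2}$. Our use of \eqref{flat} in Section \ref{s.law} requires $\eta_0^2\gg M^{-1}$. The two conditions are compatible when $M\gg W^4$, that is, when $M\gg N^{4/5}$. The argument does not reach the optimal one-dimensional range $M\gg N^{1/2}$ of \cite{YY,ER}, and it does not give their results on quantum diffusion or eigenvalue statistics.

\medskip
\noindent$\bullet$ (The energy range) In \cite{BE} the condition $|E|<\sqrt2$ arises mainly from the choice of complex contours. No contour is deformed here. The relevant quantity is instead the coefficient $1-E^2/4=\pi^2\varrho_{sc}(E)^2$ in the proof of Lemma \ref{exponent}, which is positive throughout the bulk.

\end{document}
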